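# Rigorous Entropic Interaction and Screening of Charges in Spin Ice Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian field theory of spin ice on a graph predicts that charges interact through the inverse Laplacian and screen each other as in an electrolyte. It was derived as a high temperature approximation, with no estimate of its error. We prove it on arbitrary graphs, with an explicitly renormalized screening length, as a two-sided operator inequality for the exact charge correlations. The relative error is bounded by an integral of the diagonal of the screened Green function, with no assumption on the size, symmetry or expansion of the graph. Over simple graphs of coordination at least $z\to\infty$, the theory is uniformly exact if and only if $ze^{-2\epsilon/T}\to\infty$, where $\epsilon$ is the charging energy. If all coordinations are odd, the error is $O(z^{-1}\ln z)$ at every temperature, including the ice manifold. On hypercubic lattices of high dimension the theory holds for $T\gg\epsilon/z$.

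## I. Introduction

The ice rule [1] turns a frustrated magnet into a vacuum for topological charges [2], which interact because their positions change the number of available spin configurations. Nisoli [3] formulated this picture on a general graph. Expanding to second order in an entropic field, he found that the interaction kernel is the inverse Laplacian $L^{-1}$ and that the charge correlations are $L(1+\xi^2L)^{-1}$, with $\xi^2=\epsilon/T$. He checked this on star and complete graphs with $\epsilon/T$ of order the inverse size, and suggested that the same form might survive at low temperature with a renormalized $\xi$.

Related descriptions include the large-$N$ theory [4], Debye–Hückel theory [5] and solutions on trees [6]. They come without error bounds on graphs with cycles. On the rigorous side, Gaussian integrals give asymptotic counts of orientations with prescribed charges, on expanding graphs whose coordination grows with their size [7]. Coupling methods bound the variance of degrees from above, up to constant factors, for log-concave vertex weights [8]. Proofs of Debye screening and of the Debye–Hückel limit [9] start from a given Coulomb potential, whereas here that potential has to be derived.

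In this work we bound the difference between the exact and the Gaussian theory. This gives three things.

First, we obtain a relative error valid for every charge mode, including the longest wavelengths, where the entropic interaction dominates. Second, we identify the renormalized $\xi$ and prove the suggestion of Ref. [3] in a range where monopoles are dilute and the screening length can be exponentially large. Third, we find the exact temperature threshold for the theory to hold on all simple graphs of large coordination.

Our tools are stable polynomials [10,11], already applied to counting orientations [12], and a convexity property of their roots [13]. They show that each vertex sees the rest of the graph exactly as the center of a star sees its leaves. We use this to follow the correlations as the temperature is lowered. The argument closes by a downward induction on a set of released vertices. A downward induction on pinned sites, also combined with stability, appears in recent work on the Heisenberg ferromagnet [14], with different estimates.

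## II. Spin Ice Graphs

### A. Spins and Charges

Consider a finite connected graph with vertex set $V$, $|V|\ge2$, and coordinations $z_v$. Parallel edges are allowed and self-loops are not. A spin configuration orients every edge. The charge $Q_v$ is the indegree of $v$ minus its outdegree, and the Boltzmann weight is

$$\exp\Big(-\frac\kappa2\sum_vQ_v^2\Big),\qquad\kappa=\epsilon/T.$$

We write $W_{uv}=\langle Q_uQ_v\rangle$, and $M(f)=f\cdot Mf$ for a symmetric matrix $M$. Matrix inequalities refer to quadratic forms. A prime denotes $d/d\kappa$. All constants, including those in $O(\cdot)$, are absolute.

Since $\sum_vQ_v=0$, the matrix $W$ annihilates constants. It is positive definite on neutral vectors, those of zero sum, because every orientation has positive weight. At $\kappa=0$ it equals the Laplacian $L$. Inverses of $W$ and $L$ are taken on neutral vectors.

The matrix $K=W^{-1}$ is the Hessian at the origin of the Legendre transform of $\ln\langle e^{f\cdot Q}\rangle$. It is thus the exact quadratic kernel of the free energy of the average charges. The approximation of Ref. [3] is $K\simeq\kappa+L^{-1}$.

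### B. The Renormalized Screening Length

A charge at $v$ has the parity of $z_v$. Let $\rho_v$ be the variance, and $\Theta(\phi)$ the characteristic function, of the distribution proportional to $e^{-\kappa q^2/2}$ on $q\in z_v+2\mathbb Z$. For $|\phi|\le\pi/2$, Jacobi's product formulas for $\theta_3$ and $\theta_2$ give

$$\Theta(\phi)=\prod_n(1-a_n\sin^2\phi)^{1/2},\qquad\rho_v=\sum_na_n,\qquad a_n=\operatorname{sech}^2(n\kappa),\tag{1}$$

where $n$ runs over $z_v+1+2\mathbb Z$. Hence $\rho_v$ takes a value $\rho_e$ at even vertices and $\rho_o$ at odd ones.

Both decrease with $\kappa$. As $\kappa\to\infty$, $\rho_e\sim8e^{-2\kappa}$, $\rho_o\to1$ and $\rho_o'\to0$. As $\kappa\to0$, Poisson summation shows that $\kappa\rho_v$ and $\kappa^2|\rho_v'|$ tend to 1, with corrections exponentially small in $1/\kappa$. It also gives $\rho_o-\rho_e=\sum_{n\in\mathbb Z}(-1)^na_n>0$, because $\operatorname{sech}^2$ has a positive Fourier transform. With $\rho=\min_v\rho_v$, we have

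$$\rho_e\ge2e^{-2\kappa},\qquad\frac{|\rho_e'|}{\rho_e}\ge2\tanh\kappa,\qquad\frac{|\rho_v'|}{\rho_v}=O\Big(\frac{|\rho'|}{\rho}\Big).\tag{2}$$

The first two bounds follow from Eq. (1). The third follows from the second, from the limits above, and from continuity.

### C. The Result

Let $R=\operatorname{diag}(\rho_v)$ and $G=(L+R)^{-1}$. The renormalized Gaussian theory is

$$\overline K=R^{-1}+L^{-1},\qquad\overline W=R-RGR=RGL,$$

with $\overline K$ understood as a form on neutral vectors. The two are inverse to each other: if $\psi=GRf$, then $\overline Wf=R(f-\psi)=L\psi$. When all coordinations have the same parity,

$$\overline W=L(1+\xi^2L)^{-1},\qquad\xi^2=1/\rho.$$

The error will be measured by

$$\eta=\int_\rho^\infty g(r)\,\frac{dr}{r},\qquad g(r)=\max_v\,[(L+r)^{-1}]_{vv}.$$

Since $g(r)$ decreases, while $rg(r)$ increases and is at most 1,

$$G_{vv}\le g(\rho)\le\eta\le g(\rho)\Big[1+\ln\frac1{\rho g(\rho)}\Big]\le\frac1\rho.\tag{3}$$

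We prove the following in Secs. III and IV.

**Theorem.** *There are absolute constants $c,C>0$ such that, on every graph and at every $T>0$ for which $\eta\le c$,*

$$e^{-C\eta}\,\overline K\le K\le e^{C\eta}\,\overline K,\qquad e^{-C\eta}\,\overline W\le W\le e^{C\eta}\,\overline W.\tag{4}$$

*Moreover, at every vertex,*

$$\langle Q_v^2\rangle=\rho_v-|\rho_v'|\,G_{vv}\,[1+O(\eta)].\tag{5}$$

## III. Field Theory at One Vertex

From now on each vertex may have its own coupling $\kappa_u\ge0$. We call a vertex *released* if its coupling is zero.

### A. Stability

A polynomial is stable if it does not vanish when all its variables have positive imaginary part. Consider the homogeneous polynomial

$$P(x)=\sum_{\text{spins}}\ \prod_ue^{-\kappa_uQ_u^2/2}\,x_u^{(z_u+Q_u)/2}.$$

At zero couplings it is the product over edges of $x_u+x_{u'}$, which is stable. Turning on the couplings acts on this product as a linear operator with symbol

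$$\prod_u\sum_n\binom{z_u}{n}e^{-\kappa_u(2n-z_u)^2/2}x_u^nw_u^{z_u-n}.$$

By Laguerre's theorem, $\sum_n\binom znp^{n^2}x^n$ has only negative zeros for $0<p\le1$ [15]. The symbol is therefore a positive multiple of a product of factors $x_u+\alpha w_u$ with $\alpha>0$, and is stable. An operator with a stable symbol maps stable polynomials to stable polynomials or to zero [10, Theorem 1.1]. Thus $P$ is stable. By Hurwitz's theorem it remains so when some variables are set to 1.

### B. Every Vertex Is the Center of a Star

Fix $v$ and release it, keeping the other couplings. A superscript $0$ refers to this system. Let $x$ now denote the variables other than $x_v$. For positive $x$, stability and positivity of the coefficients give

$$P(x_v,x)\propto\prod_{j=1}^{z_v}\big(x_v+r_j(x)\big),\qquad r_j(x)>0.$$

Reversal of all spins shows that the multisets $\{r_j(1/x)\}$ and $\{1/r_j(x)\}$ coincide.

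Take a real potential $f$. By neutrality we may assume $f_v=0$. Multiplying the Boltzmann weight by $e^{tf\cdot Q}$ amounts to setting $x_u=e^{2tf_u}$. By Rellich's theorem, the roots of a real-rooted monic polynomial depending analytically on a real parameter can be chosen analytic [16]. We may thus define analytic functions $h_j(t)$ and $\tau_j(t)$ by

$$r_j=e^{-2h_j},\qquad\tau_j=\tanh h_j=\frac{1-r_j}{1+r_j}.$$

The factorization says that $Q_v$ is distributed as a sum of independent Ising spins in fields $h_j(t)$:

$$\chi_t(\phi):=\langle e^{i\phi Q_v}\rangle_t^0=\prod_j\big(\cos\phi+i\tau_j(t)\sin\phi\big).\tag{6}$$

Dots will denote derivatives in $t$, and quantities without the argument $t$ are evaluated at $t=0$. The multiset $\{\tau_j\}$ is then symmetric about zero. We set

$$c_j=1-\tau_j^2,\qquad d=\sum_jc_j=W^0_{vv},\qquad m=\sum_j\dot\tau_j=(W^0f)_v,\qquad\ell=\sum_j|\dot\tau_j|.$$

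Suppose $f\ge0$. If some $\dot r_j$ were negative, then for small $\delta>0$ and $t=i\delta$ the root $-r_j(t)$ would lie in the upper half plane, together with every $x_u$ for which $f_u>0$. This contradicts stability. Therefore

$$f\ge0\quad\Longrightarrow\quad\dot\tau_j\le0\ \text{ for all }j,\qquad\ell=-m.\tag{7}$$

Taking $f=\delta_u$ gives $W^0_{vu}\le0$. This argument did not use $\kappa_v=0$, so $W_{vu}\le0$ for $u\ne v$ at any couplings. This is the known negative dependence of stable measures [11]. As the rows of $W$ sum to zero, we obtain for every $f$

$$2W(f)=\sum_v\mathcal E_v,\qquad\mathcal E_v=\sum_u|W_{vu}|(f_u-f_v)^2.\tag{8}$$

We write $\mathcal E^0$ for the local energy $\mathcal E_v$ of the system with $v$ released.

### C. Motion of the Star Fields

The central estimate is that $\mathcal E^0$ controls the first two derivatives of the star, for $f$ of any sign and size. Let $\nu$ be a function on the set $\{\tau_j\}$ with modulus and Lipschitz constant at most 1. We claim that

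$$\sum_j\frac{\dot\tau_j^2}{c_j}\le\mathcal E^0,\qquad\Big|\sum_j\nu(\tau_j)\,\ddot\tau_j\Big|\le6\,\mathcal E^0.\tag{9}$$

By Cauchy–Schwarz, the first inequality implies

$$m^2\le\ell^2\le d\,\mathcal E^0.\tag{10}$$

We use the following result [13, Corollary 3.3]. Let $P$ be homogeneous with $P(e)>0$, and let $\lambda\mapsto P(X-\lambda e)$ have only real roots for every real $X$. Then the sum of its $k$ largest roots is convex in $X$. Since the sum of all roots is linear, the sum of the $k$ smallest is concave.

By stability this applies to our $P$, with $e_v=1$ and $e_u=\delta>0$ for $u\ne v$. At $X=(0,x)$ with $x$ positive, all roots are positive. As $\delta\to0$, exactly $z_v$ of them tend to the $r_j(x)$ and the others tend to $+\infty$. Hence the sum of the $k$ smallest $r_j(x)$ is concave in positive $x$.

Let $\mu>0$ be a Lipschitz function on $[-1,1]$ with $|d\mu/d\tau|\le\mu$, and put $\mu_j=\mu(\tau_j)$. Then $(1+\tau)^2\mu(\tau)$ is nondecreasing and $(1-\tau)^2\mu(\tau)$ is nonincreasing. List the roots in increasing order and consider

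$$\Lambda(x)=\sum_j(1+\tau_j)^2\mu_j\,r_j(x),$$

with coefficients fixed at their values at $x=\mathbf1$. These coefficients are positive and nonincreasing in $j$, so $\Lambda$ is concave. Roots that coincide at $x=\mathbf1$ have equal coefficients, and the sum over a cluster of roots is analytic. So $\Lambda$ is analytic near $\mathbf1$ and can be computed with analytic branches.

Concavity gives, at $t=0$,

$$\frac{d^2}{dt^2}\Lambda(e^{2tf})\le4\sum_uf_u^2\,\partial_u\Lambda=2\frac d{dt}\Lambda(e^{2tf^2}).$$

Let $-b_j$ be the value of $\dot h_j$ for the potential $f^2$, so that $\sum_jc_jb_j=-(W^0f^2)_v=\mathcal E^0$. Since $(1+\tau_j)^2r_j=c_j$, the last inequality reads

$$\sum_jc_j\mu_j\big(\dot h_j^2-\tfrac12\ddot h_j\big)\le\sum_jc_j\mu_jb_j.$$

Now repeat the argument along $e^{-2tf}$ and $e^{-2tf^2}$. There the roots are the reciprocals $1/r_j(t)$, and we give them the coefficients $(1-\tau_j)^2\mu_j$, which again are nonincreasing in the root. We get the same inequality with the sign of $\ddot h_j$ reversed. Together,

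$$\sum_jc_j\mu_j\dot h_j^2+\frac12\Big|\sum_jc_j\mu_j\ddot h_j\Big|\le\sum_jc_j\mu_jb_j.\tag{11}$$

As $\dot\tau_j=c_j\dot h_j$, the choice $\mu=1$ proves the first half of Eq. (9).

For the second half, extend $\nu$ to $[-1,1]$ with the same bounds. Both functions $\mu=2\pm\nu$ are admissible, their half-difference is $\nu$, and their sum is 4. Equation (11) then gives $|\sum_jc_j\nu(\tau_j)\ddot h_j|\le4\mathcal E^0$. The identity $\ddot\tau_j=c_j\ddot h_j-2\tau_jc_j\dot h_j^2$ completes the proof of Eq. (9).

### D. The Entropic Field

Put $y=\sin\phi$, with $|\phi|\le\pi/2$. By the symmetry of the $\tau_j$,

$$\chi=\prod_j(1-c_jy^2)^{1/2}\ge0.$$

We now show that

$$\begin{aligned}\dot\chi&=iy\,\big[m\chi+O\big(\ell y^2e^{-dy^2/2}\big)\big],\\\ddot\chi&=-y^2\big[m^2\chi+O\big(\mathcal E^0(1+dy^2)e^{-dy^2/2}\big)\big].\end{aligned}\tag{12}$$

Spin reversal gives $\chi_{-t}(\phi)=\chi_t(-\phi)=\chi_t(\phi)^*$. Thus $\dot\chi$ is imaginary and odd in $\phi$, while $\ddot\chi$ is real. Call $\zeta_j$ the factors in Eq. (6), and let $\chi_{(j)}$ and $\chi_{(jk)}$ be the products with one or two factors omitted. Differentiating,

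$$\dot\chi=iy\sum_j\dot\tau_j\operatorname{Re}\chi_{(j)},\qquad\ddot\chi=-y\sum_j\ddot\tau_j\operatorname{Im}\chi_{(j)}-y^2\sum_{j\ne k}\dot\tau_j\dot\tau_k\operatorname{Re}\chi_{(jk)}.$$

Since $|\zeta_j|^2=1-c_jy^2$, all these products are $O(e^{-dy^2/2})$. The identities

$$\chi_{(j)}=\chi\zeta_j^*+(1-|\zeta_j|^2)\chi_{(j)},\qquad\chi_{(jk)}=\chi\zeta_j^*\zeta_k^*+(1-|\zeta_j\zeta_k|^2)\chi_{(jk)}$$

show that their real parts equal $\chi+O(y^2e^{-dy^2/2})$. This proves the first line of Eq. (12). It also shows that the double sum equals

$$\Big(m^2-\sum_j\dot\tau_j^2\Big)\chi+O\big(\ell^2y^2e^{-dy^2/2}\big),$$

which has the required form by Eqs. (9) and (10).

For the remaining sum, note that $\chi_{(j)}-\chi_{(k)}=iy(\tau_k-\tau_j)\chi_{(jk)}$. So $\operatorname{Im}\chi_{(j)}$ is a function of $\tau_j$ with Lipschitz constant $O(|y|e^{-dy^2/2})$. It is odd in $\tau_j$, so its modulus obeys the same bound. The second half of Eq. (9) now completes the proof of Eq. (12).

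We need similar estimates for $\Theta$. Differentiating Eq. (1) removes one factor $1-a_ny^2$ or, at an odd vertex, possibly the factor $\cos\phi$. The product that remains is at least $\Theta$ and equals $\Theta+O(y^2e^{-\rho_vy^2/2})$. Summing over $n$ and using $0\le1-\cos\phi\le y^2$, we find

$$\begin{aligned}\Theta'&=\tfrac12|\rho_v'|\,y^2\big[\Theta+O(y^2e^{-\rho_vy^2/2})\big],\qquad\Theta'\ge\tfrac12|\rho_v'|\,y^2\Theta,\\-\partial_\phi\Theta&=\rho_v\,y\,\big[\Theta+O(y^2e^{-\rho_vy^2/2})\big].\end{aligned}\tag{13}$$

Now restore a coupling $\kappa_v>0$ at $v$. By Fourier inversion, the partition function in the potential $tf$ is exactly

$$Z(t)=Z^0(t)\,\Big(\frac1\pi\sum_{q\in z_v+2\mathbb Z}e^{-\kappa_vq^2/2}\Big)\int\chi_t\Theta,\tag{14}$$

where integrals are over $|\phi|\le\pi/2$. The entropic field at $v$ therefore has the nonnegative weight $\chi\Theta$. Its stiffness is

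$$s=d+\rho_v.$$

Indeed, $\chi\Theta$ is a product of factors $(1-\gamma y^2)^{1/2}$ with $0\le\gamma\le1$ and $\sum\gamma=s$. From $1-x^2\le(1-x)e^x\le1$ on $[0,1]$ we obtain

$$(1-sy^4)\,e^{-sy^2/2}\le\chi\Theta\le e^{-sy^2/2}.$$

Let $I=\int\chi\Theta$. For $s$ larger than an absolute constant $s_0$, Laplace's method gives

$$\frac1I\int y^{2k}\chi\Theta=\frac{(2k-1)!!}{s^k}\,[1+O(1/s)],\qquad\frac1I\int y^{2k}e^{-sy^2/2}=O(s^{-k}),\tag{15}$$

for the values $k\le4$ that we shall need.

## IV. Beyond the High $T$ Approximation

### A. Charge Correlations

Since $\int\dot\chi\Theta=0$, Eq. (14) gives $W(f)=W^0(f)+I^{-1}\int\ddot\chi\Theta$. Assume $s\ge s_0$. Equations (12), (13) and (15), together with $m^2\le s\mathcal E^0$, yield

$$\frac1I\int\ddot\chi\Theta=-\frac{m^2+O(\mathcal E^0)}s,\qquad\frac1I\int\chi\Theta'=\frac{|\rho_v'|}{2s}[1+O(1/s)],$$

$$\frac1I\int\ddot\chi\Theta'=-\frac{|\rho_v'|}{2s^2}\,[3m^2+O(\mathcal E^0)].$$

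Consequently

$$\frac{\partial W(f)}{\partial\kappa_v}=-\frac{|\rho_v'|}{s^2}\,[m^2+O(\mathcal E^0)].\tag{16}$$

We next express the right side through $W$ itself. Inserting $Q_v$ in the partition sum replaces $\Theta$ by $i\partial_\phi\Theta$ in Eq. (14). Thus

$$(Wf)_v=\frac1I\int i\dot\chi\,\partial_\phi\Theta=\frac{\rho_v}s\,[m+O(\ell/s)].\tag{17}$$

By Eq. (10), the square of this is $(\rho_v/s)^2[m^2+O(\mathcal E^0)]$.

We also apply Eq. (17) to the potential $f^2$, for which Eq. (7) gives $\ell=-m=\mathcal E^0$. The result is $\mathcal E_v=(\rho_v/s)\,\mathcal E^0[1+O(1/s)]$. After increasing $s_0$ if necessary, $\mathcal E^0\le2s\mathcal E_v/\rho_v$. Equation (16) becomes

$$\frac{\partial W(f)}{\partial\kappa_v}=-\Big(\frac1{\rho_v}\Big)'(Wf)_v^2+O\Big(\frac{|\rho_v'|}{\rho_v}\,\frac{\mathcal E_v}s\Big).\tag{18}$$

The first term is the Riccati equation obeyed by the Gaussian theory. By Eq. (8), the errors from all vertices add up to at most a multiple of $W(f)$. This is why the size of the graph will not appear.

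### B. Free Energy and Entropic Interactions

For $U\subseteq V$, release the vertices of $U$ and give the others the coupling $\kappa$. Let $W^U$ and $K^U$ be the exact matrices of this system. Define

$$\overline K^U(q)=q\cdot L^{-1}q+\sum_{u\notin U}\frac{q_u^2}{\rho_u},$$

and call $\overline W^U$ its inverse, extended by zero on constants. The quantities $G$, $\rho$ and $\eta$ keep their original meaning.

We first compute $\overline W^{\{v\}}_{vv}$. Let $\psi=G\delta_v/G_{vv}$ and $q=L\psi$. Then $q_u=-\rho_u\psi_u$ for $u\ne v$, so $L^{-1}q+\sum_{u\ne v}(q_u/\rho_u)\delta_u$ equals $\delta_v$ up to a constant. Hence $\overline W^{\{v\}}\delta_v=q$, and

$$\overline W^{\{v\}}_{vv}=q_v=\frac1{G_{vv}}-\rho_v=:\Delta_v.\tag{19}$$

We prove by downward induction on $|U|$ that

$$e^{-C\eta}\,\overline K^U\le K^U\le e^{C\eta}\,\overline K^U\qquad\text{for every }\kappa\text{ with }\eta\le c.\tag{20}$$

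The constant $C$ will be fixed by Eq. (21), independently of $c$. We then choose $c$ so that $e^{Cc}\le2$ and $2cs_0\le1$.

For $U=V$, both kernels equal $L^{-1}$. Suppose now that Eq. (20) holds for all sets larger than $U$, and let $v\notin U$. Releasing $v$ produces the system $U\cup\{v\}$, for which

$$K^{U\cup\{v\}}\le2\overline K^{U\cup\{v\}}\le2\overline K^{\{v\}}.$$

Inverting and using Eq. (19), we get $d=W^{U\cup\{v\}}_{vv}\ge\Delta_v/2$. By Eq. (3), the stiffness at $v$ then satisfies

$$s\ge\frac1{2G_{vv}}\ge\frac1{2g(\rho)}\ge s_0.$$

So Eq. (18) applies at every $v\notin U$.

Fix a neutral $q$ and put $f=K^Uq$. Then $W^Uf=q$, $W^U(f)=K^U(q)$ and $K^U(q)'=-f\cdot(W^U)'f$. Sum Eq. (18) over $v\notin U$, and use Eqs. (2) and (8) together with $\eta'=g(\rho)|\rho'|/\rho$. This gives, for an absolute constant $C$,

$$\big|K^U(q)'-\overline K^U(q)'\big|\le C\eta'\,K^U(q).\tag{21}$$

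Because $\overline K^U(q)'\ge0$, it follows that

$$\big[e^{-C\eta}K^U(q)\big]'\le\overline K^U(q)'\le\big[e^{C\eta}K^U(q)\big]'.$$

Since $\eta$ increases with $\kappa$, these inequalities hold on the whole interval $(0,\kappa]$. As $\kappa\to0$, both kernels tend to $L^{-1}$ and $\eta\to0$. Integration proves Eq. (20), and the case $U=\varnothing$ is Eq. (4).

Finally, differentiating the logarithm of Eq. (14) in $\kappa_v$ at $t=0$ gives the identity

$$\langle Q_v^2\rangle=\rho_v-\frac2I\int\chi\Theta',\tag{22}$$

valid for any couplings at the other vertices. By Sec. IV A, the subtracted term is $|\rho_v'|s^{-1}[1+O(1/s)]$. Equations (19) and (20) with $U=\{v\}$ give $s=e^{O(\eta)}/G_{vv}$, and $G_{vv}\le\eta$. This proves Eq. (5) and completes the proof of the theorem.

### C. Entropic Screening of External Charges

An external field that is the gradient of a potential $\Psi$ multiplies the weight by $e^{\Psi\cdot Q/T}$ and corresponds to external charges $q_{\rm ext}=-L\Psi/T$. The exact linear response is $q=W\Psi/T$. The Gaussian response is the solution of the screened Poisson problem, $\bar q=-RG\,q_{\rm ext}$.

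By Eq. (4), $\overline W^{-1/2}W\overline W^{-1/2}$ differs from the identity by at most $e^{C\eta}-1$ in norm. Therefore, for every $\Psi$,

$$\overline K(q-\bar q)\le(e^{C\eta}-1)^2\,\overline K(\bar q).$$

### D. Entropic Screening of Pinned Charges

Now pin an admissible charge $Q_v=p\ne0$. The conditional distribution does not depend on $\kappa_v$. With $f=\delta_u$, $u\ne v$,

$$\langle Q_u\mid Q_v=p\rangle=\frac{\int\dot\chi\,e^{-ip\phi}}{\int\chi\cos p\phi}.$$

Here $\ell=|m|$ by Eq. (7). Use $\sin p\phi=py+O(|py|^3)$ and $\cos p\phi=1+O(p^2y^2)$. Equation (15) holds equally with $\Theta$ replaced by 1 and $s$ by $d$. With Eq. (12), the ratio is then $p\,(W^0_{uv}/d)[1+O(p^2/d)]$, provided $p^2/d$ is small.

Equation (17) gives $W_{uv}=(\rho_v/s)W^0_{uv}[1+O(1/s)]$, and summing over $u\neq v$ gives $W_{vv}=(\rho_v/s)\,d\,[1+O(1/s)]$. Recall that $d\ge\Delta_v/2$ when $\eta\le c$. For $p^2/\Delta_v$ below an absolute constant, we conclude that

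$$\langle Q_u\mid Q_v=p\rangle=p\,\frac{W_{uv}}{W_{vv}}\,\big[1+O(p^2/\Delta_v)\big].$$

The relation between pinning and correlations proposed in Ref. [3] thus holds for the exact $W$, with a relative error independent of the distance between $u$ and $v$.

## V. Examples

### A. Star Graph and High Temperature

By Eq. (3), $\eta\le1/\rho=O(\kappa)$ for small $\kappa$, and $1/\rho_v$ is exponentially close to $\kappa$. Hence on every graph

$$W=[1+O(\epsilon/T)]\;L\big(1+\tfrac\epsilon TL\big)^{-1}$$

in the sense of quadratic forms. There is no condition on $z_v\epsilon/T$, so this holds even where the expansion in powers of $\epsilon L/T$ diverges. The star and complete graphs of Ref. [3], with size $n$ and $\epsilon=J/n$, are special cases, now with error $O(J/nT)$.

### B. Complete Graph and the Threshold for Simple Graphs

Consider any simple graph with all $z_v\ge z$. The matrix $G_r=(L+r)^{-1}$ has nonnegative entries and column sums $1/r$. Therefore

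$$(z_v+r)(G_r)_{vv}=1+\sum_{u\sim v}(G_r)_{uv}\le1+\frac1r,$$

and integration gives

$$\eta\le\frac{\ln(1+z/\rho)}z+\frac1{z\rho}.\tag{23}$$

At any fixed $T>0$, the error is thus $O(z^{-1}\ln z)$ as $z\to\infty$.

If all coordinations are odd, then $\rho\ge1$ and this bound is uniform in $T$. Letting $T\to0$ on a fixed graph, we find that for large $z$ the uniform measure on the ice manifold satisfies

$$W=[1+O(z^{-1}\ln z)]\;L(1+L)^{-1}.$$

The screening length of such an ice manifold tends to 1, whereas the unrenormalized formula would make it diverge.

When even vertices are allowed there is a threshold.

*Let $z\to\infty$ and $T=T(z)>0$. Then $W=[1+o(1)]\overline W$ uniformly over connected simple graphs of coordination at least $z$ if and only if*

$$z\,e^{-2\epsilon/T}\to\infty.\tag{24}$$

Sufficiency follows from Eqs. (2), (4) and (23).

For necessity, suppose that $ze^{-2\kappa}$ stays bounded along a subsequence. Take the complete graph on $n$ vertices, where $n$ is the odd number among $z+1$ and $z+2$. Then $\kappa\to\infty$, $\rho=\rho_e$, and $n\rho\le A$ for some fixed $A$.

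Release a vertex $v$. By Eq. (22), every other charge has variance at most $\rho$. Neutrality and negative correlation then give

$$d=\operatorname{Var}^0\Big(\sum_{u\ne v}Q_u\Big)\le(n-1)\rho,$$

so $s\le A$. It follows that $\max(0,1-Ay^2)\le\chi\Theta\le1$, and hence $I^{-1}\int y^2\chi\Theta\ge\alpha$ for some $\alpha>0$ depending only on $A$. Equations (2), (13) and (22) now give $W_{vv}\le(1-\alpha)\rho$ for large $n$. On the other hand,

$$\overline W_{vv}=\rho\,\frac{n-1}{n+\rho}=[1+o(1)]\,\rho.$$

The relative error does not vanish, which proves the claim. The threshold temperature is asymptotic to $2\epsilon/\ln z$.

### C. Spin Ice on a Lattice

On a vertex-transitive graph with $N$ vertices and Laplacian eigenvalues $\lambda_k$,

$$\eta=\frac1N\sum_k\frac{\ln(1+\lambda_k/\rho)}{\lambda_k},$$

where the zero mode contributes $1/(N\rho)$. Whenever $\eta\le c$, every normalized eigenmode of the charge obeys

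$$\langle|\tilde Q(k)|^2\rangle=e^{O(\eta)}\,\frac{\lambda_k}{1+\xi^2\lambda_k},\qquad\xi^2=1/\rho,$$

however small $\lambda_k$ is. For $T\le\epsilon$, Eq. (5) also gives $\xi^2=[1+O(\eta)]/\langle Q_v^2\rangle$, the low temperature law proposed in Ref. [3].

Take the thermodynamic limit at fixed $T$ on a transient lattice whose unscreened Green function has diagonal $g_0$. The spectral sum converges to its integral, and $g(r)\le\min(g_0,1/r)$ in the limit. With Eq. (2), for $g_0\le1$,

$$\eta\le g_0\Big(1+\frac{2\epsilon}T+\ln\frac1{g_0}\Big).$$

We have $g_0=O(1/z)$ on the hypercubic lattice of dimension $z/2\ge3$. The same holds on the three-dimensional diamond lattice with $z/4$ spins per bond, which reduces to pyrochlore ice for $z=4$. In both families the Gaussian theory is asymptotically exact as $z\to\infty$ for all $T\gg\epsilon/z$, far below the general threshold (24). The bound (4) still holds at a sufficiently large constant multiple of $\epsilon/z$, where $\xi$ is exponentially large in $z$.

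The diagonal of the Green function is also a true lower bound on the error. On any graph with even coordinations and $\kappa\ge2$, we have $|\rho'|/\rho>1.9$ and $\rho<0.15$. Comparing Eq. (5) with $\overline W_{vv}=\rho-\rho^2G_{vv}$ gives $W_{vv}/\overline W_{vv}\le1-G_{vv}$ once $\eta$ is small enough. The relative error is then at least $g(\rho)$. By Eq. (3), our bound is optimal on each such graph up to a constant and the factor $1+\ln[1/(\rho g(\rho))]$.

## VI. Conclusions

We have proved that the exact quadratic kernel of the charges in a spin ice graph is $R^{-1}+L^{-1}$, up to a relative error $O(\eta)$ [Eq. (4)]. The discreteness of the charges enters through the variances $\rho_v$ of Eq. (1), which fix the screening length. We have also obtained the first correction to the charge density [Eq. (5)] and the exact condition for the theory to hold on all simple graphs of large coordination [Eq. (24)].

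The result has limits. We have not evaluated the constants, and for the ordinary pyrochlore and square lattices the theorem covers only $T\gg\epsilon$. On even lattices it does not reach $T=0$, because of the logarithm in Eq. (3), and we do not know whether that logarithm can be removed. Finally, Eq. (4) controls the variance of every linear charge observable, but not the pointwise tails of the correlations.
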